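\documentclass[11pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\HP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator*{\esssup}{ess\,sup}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Smooth and singular time-periodic solutions to the three-dimensional Navier-Stokes equations for large data}
\author{Claude}
\date{Autonomous unpublished manuscript}
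\maketitle

\begin{abstract}
The time-periodic Navier-Stokes equations in $\R^3$ are studied with a prescribed period, a prescribed drift, and no restriction on the size or symmetry of the force. We show that every smooth, decaying force admits a smooth time-periodic solution of finite energy once a suitable time-independent force is added. The added force can be taken arbitrarily small in $W^{k,p}$, for any $k$ and any $p>\frac32$. The forces with a smooth time-periodic solution are therefore dense in $L^2$ and in every $H^k$. If the drift is large enough, no force has to be added, and the solution is unique among physically reasonable weak solutions. Finally, we deduce from the recent construction of forced blow-up that physically reasonable weak solutions can be unbounded, and that this too happens for a dense set of forces.
\end{abstract}

\section{Introduction}

Let $T>0$ and $\lambda\in\R$ be given. We consider the system
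\begin{equation}\label{NS}
\left\{\begin{aligned}
&\partial_tu-\Delta u-\lambda\partial_1u+\nabla\mathfrak p+u\cdot\nabla u=f&&\text{in }\R^3\times\R,\\
&\Div u=0&&\text{in }\R^3\times\R,
\end{aligned}\right.
\end{equation}
in which the force $f$, the velocity $u$ and the pressure $\mathfrak p$ have period $T$ in time, and $u$ vanishes at spatial infinity. It describes a viscous fluid driven by a periodic force that travels with velocity $\lambda e_1$.

The problem goes back to \textsc{Serrin} \cite{Serrin}, \textsc{Yudovich} \cite{Yudovich} and \textsc{Prodi} \cite{Prodi}. In three dimensions, weak solutions exist for data of any size, whereas strong solutions have been obtained for small data; see \cite{KS,Maremonti,KN,Yamazaki,GaldiSohr,GaldiSilvestre}. For \eqref{NS} with $\lambda\ne0$, \textsc{Kyed} \cite{Kyed} proved that a small force admits a strong solution, which is unique in a class of \emph{physically reasonable} weak solutions. This leaves two questions. Do large forces admit strong time-periodic solutions? Are physically reasonable weak solutions regular?

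The first question has a positive answer for the primitive equations, due to \textsc{Galdi}, \textsc{Hieber} and \textsc{Kashiwabara} \cite{GHK}. For the Navier-Stokes equations on a torus, large forces have been treated when the mean velocity is large or the force oscillates rapidly, by \textsc{Cyranka}, \textsc{Mucha}, \textsc{Titi} and \textsc{Zgliczy\'nski} \cite{CZ,CMTZ}. For the initial-value problem, \textsc{Fursikov} \cite{Fursikov} and \textsc{Sohr} and \textsc{von Wahl} \cite{SvW} showed that strong solutions exist for a dense set of forces. Their topologies are weak ones, such as $L^s_tL^q_x$ with $\frac2s+\frac3q>4$. The second question was pointed out by \textsc{Galdi} and \textsc{Kyed} \cite{GK}, and conditional regularity criteria are due to \textsc{Eiter} \cite{Eiter}.

Our main result is that, for fixed $T$ and $\lambda$, smooth time-periodic solutions exist for a set of forces that is dense in $L^2$ and in every Sobolev space $H^k$. It suffices to change the time-average of the force, so the oscillatory part can be prescribed exactly and can be arbitrarily large. We know of no earlier density result for strong three-dimensional solutions in such topologies. We also remove the smallness condition from the theorem of \cite{Kyed} when $|\lambda|$ is large. Lastly, we answer the second question negatively. Only this last part relies on the forced blow-up theorem of OpenAI \cite{OpenAI}, for which \textsc{Lei} and \textsc{Ren} \cite{LR} have given a simplified proof.

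The method has two ingredients. A fast stream carries the fluid through the force so quickly that the response is small. This is the effect used in \cite{CZ}, and it is reminiscent of \textsc{Coron}'s return method \cite{Coron}. The drift in \eqref{NS} is prescribed, but a fast stream is available inside a thin vortex ring that travels with the prescribed velocity. Since the ring solves the Euler equations, only viscosity has to be compensated. If the ring is dilated by a factor $R$ at fixed speed, the compensating force has size $R^{3/p-2}$ in $L^p$. A periodic flow has unlimited time to build up, so this weak force is enough to maintain the ring.

We do not decide whether \emph{every} smooth force admits a smooth time-periodic solution. Nor do we obtain density in the topology of \cite{Kyed}, which includes the $L^{6/5}$-norm; see Remark \ref{limits}.

\section{Statement of the main results}

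As in \cite{Kyed}, we regard periodic functions as functions on the group $G:=\R^3\times\T$, where $\T:=\R/T\mathbb Z$, and put
\[
\cP u:=\frac1T\int_0^Tu(\cdot,t)\dd t,\qquad \cP_\bot u:=u-\cP u .
\]
On $G$ or on $\R^3$ we let $W^{\infty,q}:=\bigcap_kW^{k,q}$ and $H^\infty:=W^{\infty,2}$. Sobolev spaces on $G$ count derivatives in both space and time. By Sobolev embedding, $W^{\infty,q}\subset W^{\infty,s}$ for $q\le s\le\infty$.

For $r\in[2,\infty)$ we put $\cF^r:=L^{6/5}(G)\cap L^r(G)$. We denote by $\cX^r$ the Banach space of solenoidal fields $u$ for which $v=\cP u$ and $w=\cP_\bot u$ satisfy
\[
v\in L^3,\quad \nabla v\in L^{12/7},\quad \partial_1v\in L^{6/5},\quad \nabla^2v\in L^{6/5}\cap L^r,\qquad w,\ \partial_tw,\ \nabla^2w\in\cF^r .
\]
For $\lambda\neq0$ and $r>4$, a solution in $\cX^r$ is called \emph{strong}. This is the class of \cite[Theorem 2.3]{Kyed} with $q=\frac65$. The next definition is \cite[Definition 2.1]{Kyed}.

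\begin{defn}
A distributional solution $u$ to \eqref{NS} is \emph{physically reasonable} if $u\in L^2(\T;L^6)$, $\nabla u\in L^2(G)$, $\cP_\bot u\in L^\infty(\T;L^2)$ and
\begin{equation}\label{EI}
\int_G|\nabla u|^2\le\int_Gf\cdot u .
\end{equation}
\end{defn}

The first theorem imposes no condition on the size of $f$, $\lambda$ or $T$.

\begin{thm}\label{main}
Let $\lambda\in\R$ and $f\in W^{\infty,6/5}(G)$. For all $k\in\mathbb N_0$, $p\in(\frac32,\infty]$ and $\varepsilon>0$ there is a time-independent force $g\in W^{\infty,6/5}(\R^3)$ with
\[
\norm{g}_{W^{k,p}(\R^3)}<\varepsilon
\]
such that \eqref{NS}, with $f+g$ in place of $f$, has a solution $(u,\mathfrak p)\in H^\infty(G)$. This solution satisfies \eqref{EI}, for the force $f+g$, with equality. If $\lambda\ne0$, it is strong.
\end{thm}

\begin{cor}\label{dense}
Let $k\in\mathbb N_0$ and $p\in(\frac32,\infty)$. The smooth forces for which \eqref{NS} has a solution in $H^\infty(G)$ are dense in $W^{k,p}(G)$. If $\lambda\neq0$ and $r>4$, this remains true when one counts only those forces that have a whole $\cF^r$-neighbourhood of forces with strong solutions.
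\end{cor}

For large drift the force need not be changed.

\begin{thm}\label{fast}
Let $r\in(4,\infty)$ and let $K\subset\cF^r$ be compact. There is $\lambda_0$ such that, for $|\lambda|\ge\lambda_0$ and $f\in K$, problem \eqref{NS} has a strong solution. It satisfies \eqref{EI} with equality and is the only physically reasonable solution.
\end{thm}

The last theorem shows that the regularity of strong solutions, proved in \cite[Theorem 2.4]{Kyed}, does not extend to weak ones. We call $f$ \emph{singular} if \eqref{NS} has a physically reasonable solution that is not locally bounded.

\begin{thm}\label{sing}
Let $\lambda\in\R$.
\begin{enumerate}[(i)]
\item There is a singular force in $W^{\infty,6/5}(G)$. There is also a singular force that has compact support and is bounded together with all its spatial derivatives.
\item Let $f\in W^{\infty,6/5}(G)$, $k\in\mathbb N_0$, $p\in(\frac53,\infty]$ and $\varepsilon>0$. There is $h\in\bigcap_mL^\infty(\T;W^{m,6/5})$ such that $\esssup_t\norm{h(t)}_{W^{k,p}}<\varepsilon$ and $f+h$ is singular.
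\end{enumerate}
\end{thm}

\begin{rem}\label{limits}
The forces $g$ and $h$ are spread over a large region, and we do not control their $L^{6/5}$-norms. Some lower bound on $p$ is necessary in Theorem \ref{sing}(ii): by \cite[Theorem 2.3]{Kyed}, the statement is false for $\lambda\neq0$, $f=0$, $p=\frac65$ and $k\ge3$. We do not claim that the exponents $\frac32$ and $\frac53$ are optimal. The forces constructed in Theorem \ref{sing}(i) have Lebesgue norms independent of $\lambda$. Hence ``compact'' cannot be replaced by ``bounded'' in Theorem \ref{fast}.
\end{rem}

\section{Notation}

The operators $\nabla$, $\Delta$, $\Div$ and $\curl$ act in the spatial variable, and $B_L$ is the ball of radius $L$ about the origin. The Helmholtz projection $\HP$ is bounded on $W^{k,s}$ for $1<s<\infty$. For $b\in\R^3$ we put
\[
\Lambda_b:=\partial_t-\Delta+b\cdot\nabla,\qquad N_b(u):=\Lambda_bu+\HP(u\cdot\nabla u).
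\]
Thus \eqref{NS} reads $N_{-\lambda e_1}(u)=\HP f$. A rotation turns any $b\ne0$ into a multiple of $e_1$. We let
\[
Y:=L^\infty\bigl(\T;L^3(\R^3)\cap L^\infty(\R^3)\bigr),\qquad c_0:=(4C_S)^{-1},
\]
where $C_S$ is the constant in $\norm z_6\le C_S\norm{\nabla z}_2$. Constants may depend on $T$.

We use the following results of \cite{Kyed}, all for $\lambda\neq0$.
\begin{enumerate}[(K1)]
\item $\Lambda_{-\lambda e_1}:\cX^r\to\HP\cF^r$ is an isomorphism (Lemmas 5.5 and 5.6). For $r>4$, the maps $u\mapsto u\in L^3\cap L^\infty$, $u\mapsto\nabla u\in L^2\cap L^r$ and $(u,u')\mapsto u\cdot\nabla u'\in\cF^r$ are bounded on $\cX^r$ (Lemma 5.2 and the proof of Theorem 4.6).
\item A strong solution satisfies \eqref{EI} with equality (Theorem 4.8). If $r>8$ and $f\in W^{\infty,6/5}(G)$, all its derivatives belong to $\cX^r$ (Theorem 2.4).
\item A strong solution with $C_S\esssup_t\norm{u(t)}_3<1$ is the only physically reasonable solution. This is what the proof of Theorem 4.9 shows: smallness of the force is used there only to obtain this bound.
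\end{enumerate}

\section{Linear estimates in the group setting}

\subsection{Constant drift}

The periodic solution of $\Lambda_bu=F$ is given by
\[
S_bF(x,t):=\int_0^\infty\bigl[e^{s\Delta}F(\cdot,t-s)\bigr](x-sb)\dd s
\]
whenever the integral converges as in the next lemma. The point of the lemma is that its constant does not depend on $b$.

\begin{lem}\label{unif}
Let $r\in(4,\infty)$. There is $C$ such that, for all $|b|\ge1$,
\begin{align}
\norm{S_b\HP\Div(u\otimes u')}_Y&\le C\norm u_Y\norm{u'}_Y,\label{bil}\\
\norm{S_b\HP f}_Y&\le C\norm f_{\cF^r}.\label{lin}
\end{align}
Moreover, $\norm{S_b\HP f}_Y\to0$ as $|b|\to\infty$, uniformly for $f$ in compact subsets of $\cF^r$.
\end{lem}

\begin{proof}
The kernels of $e^{s\Delta}\HP\Div$, $e^{s\Delta}$ and $e^{s\Delta}\HP$ are bounded by constant multiples of
\[
(|x|+\sqrt s)^{-4},\qquad \sqrt s\,(|x|+\sqrt s)^{-4},\qquad (|x|+\sqrt s)^{-3},
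\]
respectively.

Consider first the part $s<T$ of the integral. In \eqref{bil} the kernel has $L^1$-norm at most $Cs^{-1/2}$, which is integrable. In \eqref{lin} we use $\norm{e^{s\Delta}\HP f}_3\le C\norm f_3$ and $\norm{e^{s\Delta}\HP f}_\infty\le Cs^{-3/(2r)}\norm f_r$, followed by H\"older's inequality in $s$.

For $s\ge T$ write $s=\sigma+nT$ with $0\le\sigma<T$. By periodicity $F(\cdot,t-s)=F(\cdot,t-\sigma)$, so the kernels can be summed over $n$. For $j\ge0$ let
\[
H_j(x):=\sum_{2^j\le n<2^{j+1}}\bigl(|x-(\sigma+nT)b|+2^{j/2}\bigr)^{-4}.
\]
The centres lie on a line and are at least $T$ apart. Hence, uniformly in $b$ and $\sigma$,
\begin{equation}\label{Hj}
\norm{H_j}_1\le C2^{j/2},\qquad\norm{H_j}_\infty\le C2^{-3j/2}.
\end{equation}
It follows that $\norm{H_j}_{3/2}\le C2^{-j/6}$, so $\sum_jH_j$ is bounded in $L^{3/2}$. Since $L^{3/2}*L^{3/2}\subset L^3$ and $L^{3/2}*L^3\subset L^\infty$, we obtain \eqref{bil}.

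For \eqref{lin} the relevant kernel is $H:=\sum_j2^{j/2}H_j$, which is bounded. By \eqref{Hj}, the terms with $j>J$ add up to at most $C2^{-J}$, and the others have total $L^1$-norm at most $C2^J$. Choosing $2^{-J}$ comparable to $\alpha$ gives $|\{H>\alpha\}|\le C\alpha^{-2}$. Thus $H$ is bounded in weak $L^2$ and in $L^6$. By Young's inequality and its weak form, convolution with $H$ maps $L^{6/5}$ into $L^3\cap L^\infty$. Integration over $\sigma$ yields \eqref{lin}.

In view of \eqref{lin}, it suffices to prove the last assertion for a fixed $f\in C_c^\infty(G)$. Then $|e^{s\Delta}\HP f|\le C(1+|x|+\sqrt s)^{-3}$. Let $\Phi_j(x)$ be the integral of $(1+|x-sb|+\sqrt s)^{-3}$ over $2^j\le1+s<2^{j+1}$. We have
\[
\norm{\Phi_j}_\infty\le C2^{-j}|b|^{-1},\qquad\norm{\Phi_j}_{3/2}\le C2^{j/2},
\]
and hence $\norm{\Phi_j}_3\le C2^{-j/4}|b|^{-1/2}$. Summation gives $\norm{S_b\HP f}_Y\le C_f|b|^{-1/2}$.
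\end{proof}

\subsection{Slowly varying drift}

Let $H^m_\bot$ be the space of solenoidal $z\in H^m(G)$ with $\cP z=0$. Let $Z^m$ be the space of $z\in H^m_\bot$ with $\partial_tz,\nabla^2z\in H^m(G)$, with its natural norm. Then $Z^m\subset H^{m+1}(G)$. The next lemma allows a large drift and only requires its gradient to be small.

\begin{lem}\label{slow}
Let $m\in\mathbb N$ and $M\ge1$. There are $\delta,C>0$ with the following property. Let $a$ and $\tilde u$ be solenoidal fields on $G$ with
\[
\norm a_{W^{m+1,\infty}}+\norm{\tilde u}_{W^{m+1,\infty}}\le M,\qquad\norm{\nabla a}_\infty\le\delta,\qquad\sup_t\norm{\tilde u(t)}_3\le2c_0,
\]
and put $B:=a+\tilde u$. Then
\[
\cL z:=\partial_tz-\Delta z+\HP\cP_\bot(B\cdot\nabla z+z\cdot\nabla B)
\]
defines an isomorphism $Z^m\to H^m_\bot$, and $\norm{\cL^{-1}}\le C$.
\end{lem}

\begin{proof}
Let $z\in Z^m$ and $F=\cL z$. Unmarked norms are those of $L^2(G)$. By H\"older's and Sobolev's inequalities, $\norm{z\otimes\tilde u}\le\frac12\norm{\nabla z}$. Testing the equation with $z$, and integrating by parts in the term $z\cdot\nabla\tilde u$, we find
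\begin{equation}\label{en}
\tfrac12\norm{\nabla z}^2\le\norm F\norm z+\delta\norm z^2 .
\end{equation}
The equation also gives
\[
\norm{\partial_tz}_{L^2(\T;H^{-1})}\le\norm F+(M+2)\norm{\nabla z}+\delta\norm z .
\]
Since $\cP z=0$, Wirtinger's inequality in time yields
\[
\norm z\le\norm z_{L^2(\T;H^{-1})}+\norm{\nabla z}\le\tfrac T{2\pi}\norm{\partial_tz}_{L^2(\T;H^{-1})}+\norm{\nabla z}.
\]
For $\delta\le\pi/T$ we conclude that $\norm z\le C_1(\norm F+\norm{\nabla z})$, with $C_1=C_1(M,T)$. If also $\delta\le(8C_1^2)^{-1}$, then \eqref{en} implies $\norm z+\norm{\nabla z}\le C\norm F$.

By Plancherel's theorem on $G$, the operator $\partial_t-\Delta:Z^m\to H^m_\bot$ is an isomorphism. Therefore
\[
\norm z_{Z^m}\le C\bigl(\norm F_{H^m}+\norm z_{H^m}+\norm{\nabla z}_{H^m}\bigr).
\]
By interpolation, the last two terms are at most $\eta\norm z_{Z^m}+C_\eta\norm z$ for any $\eta>0$. Hence $\norm z_{Z^m}\le C\norm F_{H^m}$. The same estimate holds with $\theta B$ in place of $B$, for $0\le\theta\le1$, and the method of continuity gives surjectivity.
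\end{proof}

\section{Proof of main theorems}

\subsection{Large drift}

\begin{lem}\label{strong}
Let $\lambda\ne0$, $r\in(4,\infty)$ and $f\in\cF^r$. A distributional solution $u\in Y$ to \eqref{NS} is strong.
\end{lem}

\begin{proof}
Put $b=-\lambda e_1$. The symbol of $\Lambda_b$ is $|\xi|^2+i(b\cdot\xi+2\pi n/T)$, where $(\xi,n)\in\R^3\times\mathbb Z$. It vanishes only at $(0,0)$. So a tempered solution of $\Lambda_bz=0$ is a polynomial, and it is zero if it belongs to a sum of spaces $L^s$ with $s<\infty$. We may therefore identify $u$ with any solution of
\begin{equation}\label{linu}
\Lambda_bu=\HP f-\HP\Div(u\otimes u)
\end{equation}
in such a space, the right-hand side being regarded as given.

The modulus of the symbol is at least $|\xi|^2$, and at least $c(1+|\xi|^2)$ if $n\ne0$. We have $u\otimes u,\,f\in L^2(G)$ and $\cP f\in L^{6/5}\subset\dot H^{-1}$. Plancherel's theorem thus gives $\nabla u\in L^2(G)$, whence $u\cdot\nabla u\in\cF^2$.

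Now suppose $u\cdot\nabla u\in\cF^s$ with $2\le s\le r$. Then $u\in\cX^s$ by (K1). By Sobolev embedding, $\nabla u\in L^{s'}(G)$ with $\frac1{s'}=\frac1s-\frac15$ if $s<5$, and with any finite $s'\ge s$ otherwise. Since $u$ is bounded, $u\cdot\nabla u\in\cF^{s'}$. After finitely many steps we reach $u\in\cX^r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fast}]
By Lemma \ref{unif} and the contraction principle, there is $V\ge1$ such that, for $|b|\ge V$ and $f\in K$, the equation
\[
u=S_b\HP f-S_b\HP\Div(u\otimes u)
\]
has a solution with $\norm u_Y\le2\norm{S_b\HP f}_Y\le c_0$. It solves $N_b(u)=\HP f$. Take $b=-\lambda e_1$ and $\lambda_0=V$. The solution is strong by Lemma \ref{strong}, and (K2) and (K3) give the remaining assertions.
\end{proof}

The proof applies to every direction of $b$. Together with (K2) it shows the following. For $f\in W^{\infty,6/5}(G)$ there is $V$ such that, whenever $|b|\ge V$, there is a solenoidal $u_*$ with
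\begin{equation}\label{ustar}
N_b(u_*)=\HP f,\qquad\norm{u_*}_Y\le c_0,\qquad\cP u_*\in W^{\infty,3}(\R^3),\qquad\cP_\bot u_*\in H^\infty(G).
\end{equation}

\subsection{A fast stream maintained by a weak force}

\begin{lem}\label{ring}
Let $\lambda\in\R$ and $V>0$. There are $b\in\R^3$ with $|b|\ge V$ and smooth solenoidal fields $a_R$ on $\R^3$, $R\ge1$, with the following properties for all $k\in\mathbb N_0$ and $s\in(1,\infty)$.
\begin{enumerate}[(a)]
\item $U_R:=a_R+\lambda e_1$ belongs to $W^{\infty,s}(\R^3)$.
\item $\norm{a_R}_\infty\le C$ and $\norm{\nabla a_R}_{W^{k,\infty}}\le C_kR^{-1}$, and $a_R\to b$ locally uniformly as $R\to\infty$.
\item $g_R:=-\Delta a_R+\HP(a_R\cdot\nabla a_R)$ satisfies $\norm{g_R}_{W^{k,s}}\le C_{k,s}R^{3/s-2}$.
\end{enumerate}
\end{lem}

\begin{proof}
We first find a steady solution $A\in C^1(\R^3)$ of the Euler equations such that
\begin{equation}\label{A}
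\curl A\in C^1_c(\R^3),\qquad A\to-\lambda e_1\text{ at infinity},\qquad|A(0)|\ge V .
\end{equation}
If $\lambda=0$, we take a translate of a large multiple of the nonzero steady flow in $C_c^\infty(\R^3)$ found by \textsc{Gavrilov} \cite{Gavrilov}.

If $\lambda\ne0$, we use the thin rings of \textsc{de Valeriola} and \textsc{Van Schaftingen} \cite[Theorem 1]{dVVS}. These are axisymmetric steady Euler flows $A_\eta\in C^1(\R^3)$, for small $\eta>0$, that tend to $-\log(1/\eta)\,e_3$ at infinity. The vorticity of $A_\eta$ is supported in a solid torus, which converges to a fixed circle and whose meridional section has diameter $O(\eta)$. The circulation around the torus tends to $1$. By construction, the vorticity equals $\varrho\,\eta^{-2}(\psi_\eta)_+^\gamma e_\theta$, where $\varrho$ is the distance to the axis, $\psi_\eta$ is the stream function and $\gamma>1$. It is therefore of class $C^1$. Computing the circulation on a loop of length $O(\eta)$, we see that $\max|A_\eta|\ge c/\eta$. The ratio of the maximal speed to the speed at infinity thus tends to infinity. A rotation, a translation and multiplication by a constant now give \eqref{A}.

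Let $b:=A(0)$. The field $A+\lambda e_1$ is the Biot-Savart integral of $\curl A$, which has compact support and mean zero. Its $j$-th derivatives therefore decay like $|x|^{-3-j}$. With the Calder\'on-Zygmund inequality we get $A+\lambda e_1\in W^{2,s}\cap W^{1,\infty}$ for all $s\in(1,\infty)$. Moreover $\HP(A\cdot\nabla A)=0$.

Let $\varphi_\tau$ be a standard mollifier at scale $\tau:=R^{-1/2}$, write $A^\tau=A*\varphi_\tau$, and define
\[
a_R(x):=A^\tau(x/R).
\]
A derivative that falls on the mollifier costs a factor $(\tau R)^{-1}\le1$. This gives (a), (b) and the bound in (c) for $\Delta a_R$. Finally, the commutator $E:=(A\cdot\nabla A)^\tau-A^\tau\cdot\nabla A^\tau$ can be written as
\[
E(x)=\frac12\iint\varphi_\tau(x-y)\varphi_\tau(x-y')\,\bigl(A(y)-A(y')\bigr)\cdot\bigl(\nabla A(y)-\nabla A(y')\bigr)\dd y\dd y' .
\]
Hence $\norm{\nabla^jE}_s\le C\tau^{2-j}\norm{\nabla A}_\infty\norm{\nabla^2A}_s$. Since $\HP(a_R\cdot\nabla a_R)=-R^{-1}(\HP E)(\cdot/R)$ and $\tau^2=R^{-1}$, we obtain (c).
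\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Increasing $k$ and using Sobolev embedding, we may assume $\frac32<p\le2$. The gradient part of $f$ can be absorbed in the pressure, so we may also assume $f=\HP f$. Choose $V$ as in \eqref{ustar}, then $b$ and $a_R$ from Lemma \ref{ring}, and then $u_*$ from \eqref{ustar}. Put $v_*=\cP u_*$ and $w_*=\cP_\bot u_*$. They satisfy
\begin{align}
\Lambda_bv_*+\HP\bigl[v_*\cdot\nabla v_*+\cP(w_*\cdot\nabla w_*)\bigr]&=\cP f,\label{mean}\\
\Lambda_bw_*+\HP\bigl[v_*\cdot\nabla w_*+w_*\cdot\nabla v_*+\cP_\bot(w_*\cdot\nabla w_*)\bigr]&=\cP_\bot f .\label{osc}
\end{align}
We shall place this flow inside the ring, solve the oscillatory equation exactly, and let $g$ be the error in the averaged equation.

\emph{Step 1: truncation of the wake.} Let $\chi\in C_c^\infty(B_2)$ equal $1$ on $B_1$. For $L\ge1$ put $\chi_L=\chi(\cdot/L)$ and $v_L:=\HP(\chi_Lv_*)$. Then $v_L\in W^{\infty,s}$ for all $s>1$. As $L\to\infty$, we have $v_L\to v_*$ in every $W^{m,3}$, and hence in every $W^{m,\infty}$. Consequently,
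\begin{equation}\label{e1}
v_L\cdot\nabla v_L\to v_*\cdot\nabla v_*\quad\text{in }W^{m,3/2}\text{ for all }m,\text{ and thus in }W^{k,p}.
\end{equation}
By \eqref{mean}, $\Lambda_bv_*$ is a solenoidal field in $W^{\infty,p}$. Furthermore,
\[
\Lambda_bv_L=\HP(\chi_L\Lambda_bv_*)+\HP r_L,\qquad r_L:=(b\cdot\nabla\chi_L-\Delta\chi_L)\,v_*-2\nabla\chi_L\cdot\nabla v_* .
\]
H\"older's inequality on $B_{2L}$ gives $\norm{r_L}_{W^{k,p}}\le CL^{3/p-2}\norm{v_*}_{W^{k+1,3}}$. Since $p>\frac32$,
\begin{equation}\label{e2}
\Lambda_b(v_L-v_*)\to0\quad\text{in }W^{k,p}.
\end{equation}

\emph{Step 2: the oscillatory equation.} Fix $m=k+3$. We look for a solution of the form
\[
u=U_R+v_L+w,\qquad w=w_*+z,\qquad z\in Z^m .
\]
Put $B:=a_R+v_L+w_*$ and $d:=(a_R-b)+(v_L-v_*)$, so that $u-\lambda e_1=B+z$. Let $\cL$ be the operator of Lemma \ref{slow}. Subtracting \eqref{osc}, we see that $\cP_\bot N_{-\lambda e_1}(u)=\cP_\bot f$ is equivalent to
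\begin{equation}\label{zeq}
\cL z+\HP\cP_\bot(z\cdot\nabla z)=-\HP e,\qquad e:=d\cdot\nabla w_*+w_*\cdot\nabla d .
\end{equation}
For large $L$ and $R$, Lemma \ref{slow} applies with $a=a_R$ and $\tilde u=v_L+w_*$, and with $M$ independent of $L$ and $R$. Indeed, $\nabla a_R\to0$ uniformly, and $\sup_t\norm{\tilde u}_3\le c_0+\norm{v_L-v_*}_3$.

The field $d$ is bounded in $W^{m+1,\infty}$, and tends to zero locally with all its derivatives as $\min(L,R)\to\infty$. Since $w_*\in H^\infty(G)$, dominated convergence gives $\norm e_{H^m}\to0$. The space $H^{m+1}(G)$ is an algebra, so
\[
\norm{z\cdot\nabla z'}_{H^m}\le C\norm z_{Z^m}\norm{z'}_{Z^m}.
\]
By the contraction principle, \eqref{zeq} has a solution for all large $L$ and $R$, and
\begin{equation}\label{e3}
\norm z_{Z^m}\le C\norm e_{H^m}\to0\qquad\text{as }\min(L,R)\to\infty .
\end{equation}
To see that $z$ is smooth, write \eqref{zeq} as
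\[
(1+\partial_t-\Delta)z=z-\HP e-\HP\cP_\bot\Div(B\otimes z+z\otimes B+z\otimes z).
\]
The operator $(1+\partial_t-\Delta)^{-1}\nabla$ maps $H^\sigma(G)$ into $H^{\sigma+1/2}(G)$. Thus $z\in H^\sigma$ with $\sigma>2$ implies $z\in H^{\sigma+1/2}$. We conclude that $z$, and hence $u$, belongs to $H^\infty(G)$.

\emph{Step 3: the averaged equation.} Define $g:=N_{-\lambda e_1}(u)-f$. By Step 2 it does not depend on time, and
\[
g=g_R-\Delta v_L+\HP\bigl[a_R\cdot\nabla v_L+v_L\cdot\nabla a_R+v_L\cdot\nabla v_L+\cP(w\cdot\nabla w)\bigr]-\cP f .
\]
Every term belongs to $W^{\infty,6/5}(\R^3)$. Substituting \eqref{mean} for $\cP f$, we obtain
\begin{align*}
g={}&\Lambda_b(v_L-v_*)+\HP\bigl[v_L\cdot\nabla v_L-v_*\cdot\nabla v_*\bigr]+\HP\cP\bigl[w\cdot\nabla w-w_*\cdot\nabla w_*\bigr]\\
&+g_R+\HP\bigl[(a_R-b)\cdot\nabla v_L+v_L\cdot\nabla a_R\bigr].
\end{align*}
By \eqref{e3}, the expression $w\cdot\nabla w-w_*\cdot\nabla w_*$ tends to zero in $W^{m,1}(G)\cap H^m(G)$. Together with \eqref{e1} and \eqref{e2}, this allows us to fix $L$ so that the first line has $W^{k,p}$-norm less than $\varepsilon/2$ for all large $R$. With $L$ fixed, the second line tends to zero in $W^{k,p}$ as $R\to\infty$. For $g_R$ this is Lemma \ref{ring}(c). For the bracket it follows from Lemma \ref{ring}(b), since $v_L\in W^{\infty,p}$. Hence $\norm g_{W^{k,p}}<\varepsilon$ for large $R$.

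For the original force, the pressure is determined by
\[
\nabla\mathfrak p=(I-\HP)(f+g-u\cdot\nabla u)\in W^{\infty,6/5}(G).
\]
By Sobolev's inequality it can be chosen in $H^\infty(G)$. Testing the equation with $u$ gives the energy equality. For $\lambda\ne0$, the solution is strong by Lemma \ref{strong}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dense}]
The first assertion follows from Theorem \ref{main} and the density of $C_c^\infty(G)$. For the second, let $u$ and $g$ be as in Theorem \ref{main}, and define
\[
\mathcal Kz:=\Lambda_{-\lambda e_1}^{-1}\HP(u\cdot\nabla z+z\cdot\nabla u).
\]
By (K1) and H\"older's inequality, the norm of $\mathcal K$ on $\cX^r$ is at most $C\norm u_{H^4(G)}$. If $u$ is replaced by a field in $C_c^\infty(G)$, the operator is compact by the Rellich and Aubin-Lions theorems. By approximation, $\mathcal K$ itself is compact. So $I+\theta\mathcal K$ is invertible for all $\theta\ne1$ close to $1$. The field $\theta u\in H^\infty(G)$ solves \eqref{NS} with the force
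\[
f_\theta=\theta(f+g)+(\theta^2-\theta)\,u\cdot\nabla u ,
\]
and $f_\theta\to f+g$ in $W^{k,p}(G)$ as $\theta\to1$. By (K1) and the inverse function theorem at $\theta u$, every force close to $f_\theta$ in $\cF^r$ has a strong solution.
\end{proof}

\subsection{Singular solutions}

We use the following form of the blow-up theorem, from \cite[Theorem 1.1]{OpenAI} and \cite[Corollary 1.3]{LR}. There are a force $F\in C_c^\infty(\R^3\times(0,\infty))$ and a smooth solution of the Navier-Stokes equations on $\R^3\times[0,1)$, with unit viscosity and force $F$, that has three properties. It vanishes near $t=0$, its velocity and pressure are supported in a fixed compact subset of $\R^3$, and its velocity is unbounded as $t\uparrow1$.

\begin{lem}\label{block}
There is a solenoidal field $u^\flat\in L^\infty(\R;L^2)\cap L^2(\R;H^1)$, not locally bounded, that solves the Navier-Stokes equations on $\R^3\times\R$ with a force $f^\flat$ and satisfies
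\begin{equation}\label{EIflat}
\iint|\nabla u^\flat|^2\le\iint f^\flat\cdot u^\flat .
\end{equation}
Both $u^\flat$ and $f^\flat$ vanish outside a compact subset of some interval $0<t<C_0$. In addition, either of the following can be arranged.
\begin{enumerate}[(a)]
\item $f^\flat\in W^{\infty,6/5}(\R^3\times\R)$.
\item $u^\flat$, $f^\flat$ and the pressure are supported in $B_{C_0}\times(0,C_0)$, and all spatial derivatives of $f^\flat$ are bounded.
\end{enumerate}
\end{lem}

\begin{proof}
Let $(U,P)$ be the global weak solution with force $F$ and zero initial value given by Leray's construction \cite{Leray}, extended by zero to $t<0$. It satisfies the global and the local energy inequality \cite{CKN}. By weak-strong uniqueness it agrees with the blow-up solution for $t<1$, so it is not locally bounded. By Leray's theorem on eventual regularity, there is $t_1>1$, beyond the support of $F$, with $U\in C^\infty([t_1,\infty);H^\infty)$. Let $\vartheta(t)$ be smooth, equal to $1$ for $t\le t_1+1$ and to $0$ for $t\ge t_1+2$.

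(a) Put $u^\flat=\vartheta U$, with pressure $\vartheta P$. The force is
\[
f^\flat=F+\vartheta'U+(\vartheta^2-\vartheta)\,U\cdot\nabla U .
\]
We have $\norm{e^{s\Delta}\HP\Div}_{L^1\to L^{6/5}}\le Cs^{-3/4}$ and $U\otimes U\in L^\infty(\R;L^1)$. Duhamel's formula therefore gives $U(t_1)\in L^{6/5}$. Applying the formula again from time $t_1$, we get $U\in C^\infty((t_1,\infty);W^{\infty,6/5})$. This proves (a). Inequality \eqref{EIflat} is the sum of the energy inequality up to time $t_1+1$ and the energy equality afterwards.

(b) On $\R^3\times(-\infty,t_1+3)$ we have $U\in L^{10/3}$ and $P\in L^{5/3}$. Hence the integral of $|U|^3+|P|^{3/2}$ over a unit parabolic cylinder is small if the cylinder is far from the origin. By $\varepsilon$-regularity, in the form of \cite[Lemma 2.2]{ESS}, there is $R_0$ such that $F=0$ and all spatial derivatives of $U$ are bounded for $|x|\ge R_0$ and $t\le t_1+2$.

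The spatial derivatives of $P$ are then bounded for $R_0+2\le|x|\le R_0+5$ and $t\le t_1+2$. Indeed, split $U\otimes U$ into a compactly supported part with bounded derivatives and a part that vanishes near this shell. The second part is bounded in $L^\infty(\R;L^1)$, and so it contributes a harmonic function with bounded derivatives. The contribution of $F$ is smooth. By the equation, $\partial_tU$ also has bounded spatial derivatives in the shell.

Let $\Omega=\{R_0+3<|x|<R_0+4\}$. Let $\zeta\in C_c^\infty(B_{R_0+4})$ equal $1$ near $\overline{B_{R_0+3}}$. The function $\nabla\zeta\cdot U$ has compact support and mean zero in $\Omega$. With Bogovski\u\i's right inverse $\mathfrak B$ of the divergence on $\Omega$ \cite[Section III.3]{Galdi}, put
\[
u^\flat:=\vartheta\,\bigl(\zeta U-\mathfrak B(\nabla\zeta\cdot U)\bigr),\qquad\mathfrak p^\flat:=\vartheta\zeta P ,
\]
and define $f^\flat$ by the Navier-Stokes equations. On the set $\{|x|<R_0+3,\ t<t_1+1\}$ the triple $(u^\flat,\mathfrak p^\flat,f^\flat)$ equals $(U,P,F)$ and satisfies the local energy inequality. On the set $\{|x|>R_0+2\}\cup\{t>t_1\}$, the functions $u^\flat$, $\partial_tu^\flat$ and $\mathfrak p^\flat$ have bounded spatial derivatives. There, the same is true of $f^\flat$, and the local energy equality holds. The two open sets cover $\R^3\times\R$, so the local energy inequality holds everywhere. A test function equal to $1$ on the support yields \eqref{EIflat}.
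\end{proof}

\begin{proof}[Proof of Theorem \ref{sing}]
For $\rho>0$ put
\[
u_\rho(x,t)=\rho^{-1}u^\flat(x/\rho,t/\rho^2),\qquad f_\rho(x,t)=\rho^{-3}f^\flat(x/\rho,t/\rho^2).
\]
For $b\in\R^3$ define the $T$-periodic fields
\begin{equation}\label{train}
u^\sharp(x,t):=\sum_{n\in\mathbb Z}u_\rho\bigl(x-(t+nT)b,\ t+nT\bigr),\qquad f^\sharp(x,t):=\sum_{n\in\mathbb Z}f_\rho\bigl(x-(t+nT)b,\ t+nT\bigr).
\end{equation}
Suppose that different terms have disjoint supports. Then Galilean invariance shows that $u^\sharp$ solves the equations with drift $b$ and force $f^\sharp$. Moreover, \eqref{EIflat} becomes \eqref{EI} for the pair $(u^\sharp,f^\sharp)$.

(i) Take $b=-\lambda e_1$ and $C_0\rho^2<T$. The terms in \eqref{train} are then disjoint in time. Parts (a) and (b) of Lemma \ref{block} give the two forces.

(ii) We may assume $\frac53<p\le2$. We use Lemma \ref{block}(b) with $\rho$ large. If $|b|T>2C_0\rho$, the terms in \eqref{train} are disjoint in space. At most $1+C_0\rho^2/T$ of them are nonzero at any time, so
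\[
\esssup_t\norm{f^\sharp(t)}_{W^{k,p}}^p\le C\rho^2\cdot\rho^{3-3p},
\]
with $C$ independent of $b$. Since $p>\frac53$, we can fix $\rho$ so that $\esssup_t\norm{f^\sharp(t)}_{W^{k,p}}<\varepsilon/2$. Next choose $b$ and $a_R$ from Lemma \ref{ring} with $V>2C_0\rho/T$. The fields $u^\sharp$ and $f^\sharp$ are supported in $B_L\times\T$ for some $L$.

We now construct a solenoidal $u_0\in H^\infty(G)$ and a point $y$ such that $f_0:=N_{-\lambda e_1}(u_0)$ belongs to $W^{\infty,6/5}(G)$ and
\begin{equation}\label{platform}
u_0-\lambda e_1=b\ \text{ on }(y+B_L)\times\T,\qquad\sup_t\norm{f_0(t)-\HP f(t)}_{W^{k,p}}<\varepsilon/2 .
\end{equation}
By Theorem \ref{main} there is $u_1\in H^\infty(G)$ for which $N_{-\lambda e_1}(u_1)-\HP f$ has norm less than $\varepsilon/4$. Put $u_2:=u_1+U_R(\cdot-y)$. Then $N_{-\lambda e_1}(u_2)-N_{-\lambda e_1}(u_1)$ is the sum of $g_R(\cdot-y)$ and the Helmholtz projection of two cross terms. The first is small for large $R$. For fixed $R$, the cross terms tend to zero in every $W^{m,1}(G)$ as $|y|\to\infty$, because $u_1$ and $U_R$ belong to $H^\infty$.

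Choosing first $R$ and then $|y|$ large, we also make $D:=u_2-\lambda e_1-b$ as small as we wish in $C^{k+3}$ on $(y+B_{L+1})\times\T$. We remove $D$ by cutting off a vector potential, as \textsc{Cao}, \textsc{Chi} and \textsc{Nie} \cite{CCN} do for the initial-value problem. Let
\[
\Psi(y+x,t):=\int_0^1s\,D(y+sx,t)\times x\dd s ,
\]
so that $\curl\Psi=D$. Let $\zeta\in C_c^\infty(y+B_{L+1})$ be a translate of a fixed cut-off function equal to $1$ on $y+B_L$. Put $u_0:=u_2-\curl(\zeta\Psi)$. The correction is small in $C^{k+2}$ and is supported in a ball of fixed size, while $u_2$ is bounded in $C^{k+1}$ uniformly in $R$ and $y$. Thus \eqref{platform} holds.

Translate $u^\sharp$ and $f^\sharp$ by $y$, keeping their names, and put
\[
u:=u_0+u^\sharp,\qquad h:=f_0-\HP f+f^\sharp .
\]
By \eqref{platform}, the cross terms reduce to $(u_0-\lambda e_1)\cdot\nabla u^\sharp=b\cdot\nabla u^\sharp$. Hence $u$ solves \eqref{NS} with the force $f+h$, and $h$ has the required regularity and size. Clearly $u$ is not locally bounded, and $u\in L^\infty(\T;L^2)\cap L^2(\T;H^1)$.

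It remains to verify \eqref{EI}. On $y+B_L$ the field $u_0$ is constant, so $\nabla u_0=0$ and $f_0$ is a gradient there. This gives $\int_G\nabla u_0:\nabla u^\sharp=0$ and $\int_Gf_0\cdot u^\sharp=0$. Integrating the equation for $u^\sharp$ over $G$ gives $\int_Gf^\sharp=0$, and so $\int_Gf^\sharp\cdot u_0=0$. Since the gradient $f-\HP f$ is orthogonal to $u$, we conclude that
\[
\int_G|\nabla u|^2=\int_G|\nabla u_0|^2+\int_G|\nabla u^\sharp|^2\le\int_Gf_0\cdot u_0+\int_Gf^\sharp\cdot u^\sharp=\int_G(f+h)\cdot u .\qedhere
\]
\end{proof}

\end{document}
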